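\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\W}{\mathcal W}
\newcommand{\LL}{\mathcal L}
\newcommand{\g}{\mathbf g}
\newcommand{\ep}{\epsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\er}{er}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\per}{per}

\begin{document}

\title{Permanental vectors exist above a sublinear index}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\Gamma$ be an $n\times n$ covariance matrix. When $2\beta$ is a positive integer, the function $\det(I+\alpha\Gamma)^{-\beta}$ of the diagonal matrix $\alpha$ is the Laplace transform of a random vector, called a permanental or multivariate gamma vector. For other $\beta$ this was known to hold for all $\Gamma$ only when $\beta$ is at least about $n/4$. It fails for some $\Gamma$ when $\beta$ is less than about $\sqrt{n/2}$.

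We prove that the threshold is sublinear. For large $n$, every real $\beta\ge n^{0.99}$ works for every $\Gamma$. This answers a question of Royen in all large dimensions. More generally, every $n$-dimensional linear image of the $n\times n$ Wishart distribution of such an index is a probability measure, although the Wishart distribution itself need not be one.
\end{abstract}

\section{Introduction}\label{sec-1}

A random variable $\theta=(\theta_1,\ldots,\theta_n)$ with values in $\R^n_+$ is a permanental vector of index $\beta>0$ and kernel $\Gamma$ if
\begin{equation}\label{eq-def}
E\exp\Big(-\sum_{i=1}^n\alpha_i\theta_i\Big)=\det(I+\alpha\Gamma)^{-\beta}
\end{equation}
for all diagonal matrices $\alpha$ with entries $\alpha_i\ge0$. The basic problem about these vectors is to decide for which pairs $(\Gamma,\beta)$ they exist.

One side of the problem concerns the matrices that can occur. Kogan and Marcus \cite{KM} settled it for $n=3$; see Eisenbaum and Maunoury \cite{EM} for higher dimensions. The other side concerns the index, and it is open even when $\Gamma$ is a covariance matrix. In that case \eqref{eq-def} defines the multivariate gamma distribution of Krishnamoorthy and Parthasarathy \cite{KP}. Sums of squared Gaussian vectors give the indices $\beta=1/2,1,3/2,\ldots$. Griffiths \cite{Gr} and Bapat \cite{Ba} found the special covariances for which all indices occur. Kogan and Marcus ask which other indices are possible for the remaining covariances. They point out that the general criterion of Vere-Jones \cite{VJ} consists of infinitely many inequalities, which one does not know how to check.

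Call $\beta$ \emph{admissible in dimension $n$} if \eqref{eq-def} is a Laplace transform for every $n\times n$ covariance matrix. A conjecture of Shirai and Takahashi \cite{ST} amounts to the statement that every $\beta\ge1/2$ is admissible in every dimension; see \cite{EK}. Br\"and\'en disproved it, using Gindikin's theorem in the form given by Scott and Sokal.

\begin{proposition}[\cite{Br,SS}]\label{prop-low}
Let $r(r+1)/2\le n$. If $\beta$ is admissible in dimension $n$, then $2\beta$ is an integer or $2\beta\ge r-1$.
\end{proposition}

In the other direction, the diagonal of a Wishart matrix shows that $\beta$ is admissible when $2\beta>n-1$. The best earlier result that we know is due to Royen, who splits the matrix into two blocks.

\begin{proposition}[{\cite[Theorem 2]{Ro}}]\label{prop-roy}
If $2\beta>\lfloor (n-1)/2\rfloor$, then $\beta$ is admissible in dimension $n$.
\end{proposition}

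So the admissible half-line begins somewhere between about $\sqrt{n/2}$ and $n/4$. Royen \cite{Ro} asks whether his bound is sharp. Precisely, he asks whether for $n\ge5$ there are inadmissible values with $\lfloor (n-3)/2\rfloor<2\beta<\lfloor (n-1)/2\rfloor$. Our main result says that for large $n$ there are none, and that the threshold is not of order $n$.

\begin{theorem}\label{theo-1}
There is an $n_0$ such that, for all $n\ge n_0$ and all real $\beta\ge n^{0.99}$, every $n\times n$ positive semidefinite matrix, real or complex Hermitian, is the kernel of a permanental vector of index $\beta$.
\end{theorem}

There is no assumption on the rank, the signs or the condition number of the matrix. The theorem follows from a statement about arbitrary Hermitian matrices.

\begin{theorem}\label{theo-2}
Let $n\ge n_0$ and $\beta\ge n^{0.99}$. For any Hermitian matrices $A_1,\ldots,A_n$ of the same size, at most $n$, the function
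\[
\xi\mapsto\det\Big(I+i\sum_{j=1}^n\xi_jA_j\Big)^{-\beta}
\]
is the Fourier transform of a probability measure on $\R^n$.
\end{theorem}

We give two consequences. The $\beta$-permanent of a matrix $B$ is $\per_\beta B=\sum_\pi\beta^{c(\pi)}\prod_iB_{i,\pi(i)}$, where $c(\pi)$ is the number of cycles of the permutation $\pi$. Let $\Gamma[\mathbf k]$ be the matrix obtained from $\Gamma$ by repeating the $i$-th row and column $k_i$ times.

\begin{corollary}\label{cor-1}
Let $n\ge n_0$ and $\beta\ge n^{0.99}$.
\begin{enumerate}
\item[(i)] If $\Gamma$ is an $n\times n$ positive semidefinite matrix, then $\per_\beta\Gamma[\mathbf k]\ge0$ for all $\mathbf k\in\mathbb N^n$.
\item[(ii)] If $A_1,\ldots,A_n$ are positive semidefinite matrices of size at most $n$ with positive definite sum, then $\det(\sum x_jA_j)^{-\beta}$ is completely monotone on $(0,\infty)^n$.
\end{enumerate}
\end{corollary}

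For Hermitian matrices and non-integer $\beta$, these statements were known for $\beta\ge n-1$; see \cite{Fr} and \cite[Theorem 1.2]{SS}. Wei \cite{We} recently proved the analogue of (ii) for all hyperbolic polynomials in $n$ variables, with $\beta\ge4096n^2$. In that generality no sublinear bound holds, because the Lorentz form requires $\beta\ge(n-2)/2$; see \cite{SS}.

We do not determine the true order of the threshold, which we expect to be $\sqrt n$. The exponent $0.99$ is not optimized, and the $n_0$ given by the proof is very large.

\medskip
For non-integer $\beta$ of the size considered here, the Wishart law is only a Schwartz distribution. We have to show that its image in $\R^n$ is positive. We first show that the image is a signed measure whose negative part has mass at most $\exp(-n^{1.042})$. We then show that convolution with a Wishart law of integer index removes this negative part. The difficulty is that the image of that law can have arbitrarily high peaks, which might be aligned with the negative part. Peaks come from directions in which the Wishart matrix can collapse. We either let such a direction collapse or condition on it. Each conditioning makes about $n^{0.99}$ more of the $n$ coordinates nearly linear in Gaussian variables, so it cannot happen often.

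Section \ref{sec-2} contains notation and quoted results. The bound on the negative part is proved in Section \ref{sec-3}. Section \ref{sec-4} introduces the noncentral systems that arise from conditioning, and Section \ref{sec-5} estimates their densities. Peaks are studied in Section \ref{sec-6}. Theorem \ref{theo-2} is proved in Section \ref{sec-7}, and Theorem \ref{theo-1} and Corollary \ref{cor-1} in Section \ref{sec-8}.

\section{Preliminaries}\label{sec-2}

Throughout, $n$ is larger than an absolute constant. The letters $C,c$ denote positive absolute constants that may change from line to line. The symbols $O$ and $o$ refer to $n\to\infty$ and are uniform in everything else. We write $|\cdot|$ for the Euclidean and Hilbert--Schmidt norms, $\|\cdot\|$ for the operator norm and $\|\cdot\|_1$ for total variation. The product $x\cdot y$ is bilinear, and $\widehat\mu(\xi)=\int e^{-i\xi\cdot y}\mu(dy)$. The standard Gaussian measure on $\R^m$, and its density, are denoted by $\gamma$. A \emph{Gaussian matrix} has independent complex entries with density $\pi^{-1}e^{-|z|^2}$.

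The letter $F$ denotes a complex inner product space of dimension at most $n$. For a subspace $F'$, $P_{F'}$ is the orthogonal projection onto $F'$ and $S_{F'}$ is the compression of $S$ to $F'$. A \emph{pencil} is a linear map from $\R^m$ to the Hermitian operators on $F$. We extend it linearly to $\C^m$.

For every $\beta>0$ there is a distribution $\W_\beta$ on the Hermitian operators $U$ on $F$ such that
\[
\W_\beta\big[e^{-\tr ZU}\big]=\det(I+Z)^{-\beta}\qquad\text{whenever } I+\re Z>0 .
\]
It is $e^{-\tr U}$ times a Riesz distribution, which is tempered and supported on $\{U\ge0\}$; see \cite[Chapter VII]{FK}. We have $\W_\beta*\W_{\beta'}=\W_{\beta+\beta'}$. For an integer $N$, $\W_N$ is the law of $VV^*$, where $V$ is a Gaussian matrix with $N$ columns. For $\beta>r-1$, where $r=\dim F$, $\W_\beta$ is the probability measure with density
\begin{equation}\label{eq-wish}
\pi^{-r(r-1)/2}\prod_{j=0}^{r-1}\Gamma(\beta-j)^{-1}\,(\det U)^{\beta-r}e^{-\tr U},\qquad U>0 .
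\end{equation}
For a pencil $A$, let $\mu_{A,\beta}$ be the linear image of $\W_\beta$ in $\R^m$ whose Fourier transform is $\det(I+iA(\xi))^{-\beta}$.

The second part of the next lemma is the Bartlett decomposition, which also underlies Proposition \ref{prop-roy}.

\begin{lemma}\label{lem-bart}
{\rm(i)} If $I+S>0$ and $g=(I+S)^{-1/2}$, then
\[
\W_\beta\big[e^{-\tr SU}\psi(U)\big]=(\det g)^{2\beta}\,\W_\beta[\psi(gUg)].
\]
{\rm(ii)} Let $F=G\oplus F'$ be an orthogonal decomposition with $r=\dim G<\beta$. Then $\W_\beta$ is the distribution of $\Phi\Phi^*+U'$, where $\Phi=\binom{W^{1/2}}{t}$. Here $W$ has law $\W_\beta$ on $G$, $t:G\to F'$ is Gaussian, $U'$ has distribution $\W_{\beta-r}$ on $F'$, and the three are independent. In particular, $\mu_{A,\beta}$ is the convolution of $\mu_{A_{F'},\beta-r}$ with a probability measure.
\end{lemma}

\begin{proof}
It suffices to test on the functions $e^{-\tr ZU}$. Then (i) is clear. For (ii), put $X=I+Z$ and let $X'$ be the Schur complement of $X_{F'}$ in $X$. Integration in $t$ gives $(\det X_{F'})^{-r}e^{-\tr W(X'-I)}$. Integration in $W$ turns the last factor into $(\det X')^{-\beta}$. Finally $U'$ contributes $(\det X_{F'})^{r-\beta}$.
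\end{proof}

We use the following known results.
\begin{enumerate}
\item[(P)] (Maurey and Pisier \cite[Theorem 2.2]{Pi}.) For a smooth real function $f$ of a standard Gaussian vector, $Ee^{f-Ef}\le E\exp(\pi^2|\nabla f|^2/8)$.
\item[(W)] (Warren \cite{Wa}; see also \cite{PR}.) A family of $L\ge p$ real polynomials of degree at most $q$ in $p$ variables has at most $(CqL/p)^p$ sign patterns in $\{-,0,+\}^L$.
\item[(T)] (Tropp \cite[Theorems 1.4 and 1.5]{Tr}.) Let $Z_a$ be independent centered Hermitian $d\times d$ matrices with $\|Z_a\|\le L$ and $\|\sum EZ_a^2\|\le v$. Then
\[
P\Big(\Big\|\sum Z_a\Big\|>u\Big)\le2d\exp\Big(-\frac{u^2}{2v+2Lu/3}\Big).
\]
If $Z$ is a $d_1\times d_2$ matrix with jointly Gaussian centered entries, and $\|EZZ^*\|\le v$ and $\|EZ^*Z\|\le v$, then $P(\|Z\|>u)\le(d_1+d_2)e^{-u^2/2v}$.
\end{enumerate}

\section{The negative part is exponentially small}\label{sec-3}

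Put $M=n^{1.042}$. In this section all pencils have $m\le2n$ variables.

\begin{proposition}\label{prop-approx}
If $\beta\ge n^{0.979}$, then for every pencil $A$ the distribution $\mu_{A,\beta}$ is a finite signed measure whose negative part has mass at most $e^{-M}$.
\end{proposition}

We first treat a small index in the presence of strong Gaussian noise. We then extract this noise from a Wishart matrix of integer index.

\begin{lemma}\label{lem-core}
Let $\sigma^2=n^{0.91}$ and $n^{0.4}\le\beta\le3n^{0.4}$. If $|A(x)|\le|x|/\sigma$ for all $x$, then $p=\mu_{A,\beta}*\gamma$ satisfies $\int p^-\le e^{-2M}$.
\end{lemma}

\begin{proof}
For any pencil and any index, Fourier inversion gives $|p|\le1$. Given $y$, let $x$ minimize
\[
x\cdot y+|x|^2/2-\beta\log\det(I+A(x))
\]
subject to $I+A(x)>0$. Call the minimum $-\kappa$. Strong convexity gives $\kappa\ge|x|^2/2$. Put $g=(I+A(x))^{-1/2}$, $\tilde A=gAg$ and $\tilde p=\mu_{\tilde A,\beta}*\gamma$. Shifting the contour in the inversion formula, we get
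\begin{equation}\label{eq-core}
p(y)=e^{-\kappa}\tilde p(y+x),\qquad \tilde p(y+x)=(2\pi)^{-m/2}\int e^{\phi}\,d\gamma ,
\end{equation}
where $\phi(\xi)=-\beta\tr[\log(I+i\tilde A(\xi))-i\tilde A(\xi)]$.

Assume only that $|A(\xi)|\le2|\xi|/\sigma$ and $0<\beta\le3n^{0.4}$. We claim that $p(y)>0$ if $|x|\le\sigma/4$. Indeed, in this case $|\tilde A(\xi)|\le4|\xi|/\sigma$, so $|\nabla\phi(\xi)|\le16\beta|\xi|/\sigma^2$. Since $m\beta^2/\sigma^4=o(1)$, (P) applied to fixed multiples of the real and imaginary parts of $\phi$ gives $E|e^{\phi-E\phi}-1|=o(1)$. Also $E\phi$ is real, because $\phi(-\xi)=\overline{\phi(\xi)}$. This proves the claim.

Now suppose that $p(y)\le-e^{-3M}$. Then $|x|>\sigma/4$. Put $\eta=\sigma^2/(200M)$. Let $G$ be spanned by the eigenvectors of $A(x)$ with eigenvalue below $-\eta$, and let $F'=G^\perp$. Then $r=\dim G\le4|x|^2/(\eta\sigma)^2$ and $|\tilde A(\xi)_{F'}|\le|A(\xi)|/(1-\eta)$. By \eqref{eq-core} and Lemma \ref{lem-bart}(ii), the function $\mu_{\tilde A_{F'},\beta-r}*\gamma$ takes a value at most $e^{|x|^2/2}p(y)$.

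Repeat this step with the new pencil and index, obtaining points $x_1,x_2,\ldots$. All the functions are bounded by $1$, so $\sum|x_i|^2\le6M$. Hence there are at most $96M/\sigma^2$ steps. Over these steps the bound on the pencil at most doubles. The index drops by at most $24M/(\eta\sigma)^2=O(n^{0.396})$. So the step can always be repeated, which is absurd. Therefore $p\ge-e^{-3M}$.

Shifting the contour by a vector of length $1/n$ gives $|p(y)|\le Ce^{-|y|/n}$. We use this for $|y|>n^3$, and the bound just proved for $|y|\le n^3$.
\end{proof}

The next lemma gives the sign of an oscillatory integral whose phase need not be small. Its proof runs the Hamiltonian Monte Carlo method \cite{DKPR} in complex space, in the spirit of Parisi's complex Langevin equation \cite{Pa}.

\begin{lemma}\label{lem-hmc}
There is a $C_0$ with the following property. Let $r^2\ge C_0m$. Let $\phi$ be holomorphic on $\{z\in\C^m:|z|<9r\}$, with $\phi(-\bar z)=\overline{\phi(z)}$, $\phi(0)=0$, $\nabla\phi(0)=0$ and $\|\nabla^2\phi\|\le1/100$. Then $\int_{|\xi|<r}e^{\phi}\,d\gamma>0$.
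\end{lemma}

\begin{proof}
For $t\in[0,1]$ put $\Lambda_t(f)=\int_{|\xi|<r}fe^{t\phi}\,d\gamma$. For $0\le a\le\pi/2$, let $q_a$ solve
\[
q_a=q\cos a+p\sin a+t\int_0^a\sin(a-u)\nabla\phi(q_u)\,du .
\]
This is the position under the flow of the vector field $X=(p,\,-q+t\nabla\phi(q))$. For complex initial data with $|q|\le2r$ and $|p|\le r$, the solution stays in $|z|\le4r$ and is holomorphic in the data. Moreover $|q_{\pi/2}|<2r$, and the map $q\mapsto q_{\pi/2}$ is $\frac12$-Lipschitz.

For $f$ holomorphic near the ball $|z|\le2r$, define $Pf(q)=Ef(q_{\pi/2})$, where $p$ has law $\gamma$ conditioned on $|p|<r$. The operator $P$ fixes constants, does not increase the supremum on the ball, and halves Lipschitz constants. So $P^j\phi$ converges to a constant $c_t$, with
\[
|c_t|\le r^2/50,\qquad \sup|P^j\phi-c_t|\le2^{-j}r^2 .
\]

For real $q,p$ of length at most $r$ we have $|q_a|<2r$. Let $w=e^{t\phi(q)}\gamma(q)\gamma(p)$. Then $\partial_af(q_a)=X\cdot\nabla_{q,p}f(q_a)$ and $\operatorname{div}(wX)=0$. Hence the derivative in $a$ of $\int_{|q|,|p|<r}f(q_a)w\,dq\,dp$ is a boundary integral. When $C_0$ is large its modulus is at most $e^{-r^2/3}\sup|f|$. It follows that
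\[
|\Lambda_t(Pf)-\Lambda_t(f)|\le e^{-r^2/4}\sup|f| .
\]
Apply this to $f=P^j\phi-c_t$ and sum over $j$. The real function $I(t)=\Lambda_t(1)$ has derivative $\Lambda_t(\phi)$, so we obtain $|I'(t)-c_tI(t)|\le2r^2e^{-r^2/4}$. Since $I(0)\ge1/2$, Gronwall's inequality gives $I(1)\ge\frac12e^{-r^2/50}-2r^2e^{-r^2/4}>0$.
\end{proof}

For the rest of this section put
\[
D=\lceil n^{1.044}\rceil,\qquad N_0=\lceil n^{0.978}\rceil,\qquad r_0=n^{0.1}.
\]

\begin{lemma}\label{lem-gauss}
Let $B$ be a pencil with $D|B(x)|^2=2|x|^2$ for all $x$. There is a positive measure $\nu$ such that $\|\mu_{B,D}-\nu*\gamma\|_1\le e^{-cD}$.
\end{lemma}

\begin{proof}
Let $\pi$ be the probability measure $\mu_{B,D}$, translated to have mean zero. Then $\widehat\pi(z)=\exp(-z\cdot z+\phi(z))$, where $\phi$ vanishes to third order at $0$, and $\|\nabla^2\phi(z)\|\le C|z|/\sqrt D$ for $|z|\le c\sqrt D$. Choose $r=c\sqrt D$ so that $\|\nabla^2\phi\|\le1/100$ on $|z|<10r$. Note that factors $n^{Cn}$ are negligible compared with $e^{cD}$. Define
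\[
f(y)=(2\pi)^{-m}\int_{|\xi|<r}e^{\psi_y(\xi)}d\xi,\qquad \psi_y(z)=-z\cdot z/2+\phi(z)+iz\cdot y .
\]
Then $|f|\le C^m$, and the Fourier transform of $f*\gamma$ is $\widehat\pi1_{|\xi|<r}$. Since $|\widehat\pi(\xi)|\le(1+2|\xi|^2/D)^{-D/2}$, the density of $\pi$ is uniformly within $e^{-cD}$ of $f*\gamma$.

Let $|y|\le r/4$. The map $a\mapsto y-i\nabla\phi(ia)$ is a contraction of a real ball. Its fixed point satisfies $|a-y|\le|y|/50$, and $ia$ is a critical point of $\psi_y$. The critical value is real and at most $-|y|^2/4$. Translate the disc of integration by $ia$. On the surface swept out by its boundary, $\re\psi_y\le-r^2/3$. So Stokes' theorem and Lemma \ref{lem-hmc} give
\[
-e^{-r^2/4}\le f(y)\le C^me^{-|y|^2/4}+e^{-r^2/4}.
\]
Let $\nu$ have density $f^+1_{|y|\le r/4}$. On $|y|\le r/8$ the functions $\nu*\gamma$ and $f*\gamma$ differ by at most $e^{-cD}$. The set $|y|>r/8$ has mass at most $e^{-cD}$ for $\nu*\gamma$, by the last display. The same holds for $\pi$, by Chernoff's bound in the directions of a $\frac12$-net of the sphere.
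\end{proof}

Define the effective rank of a matrix $T$ by $\er(T)=\tr T^*T(I+T^*T)^{-1}$. It increases with $T^*T$, and $\er(T)=\er(T^*)\le|T|^2$.

\begin{lemma}\label{lem-sketch}
Let $\LL$ be a real vector space, of dimension at most $4n$, of matrices with at most $n$ rows and columns. Let $V$ be a Gaussian matrix with $N_0$ columns. Let $r_0/4\le r\le r_0$ and $0<\eta\le\log^{-2}n$. Outside an event of probability $\eta^{N_0r/10}$, every $T\in\LL$ with $\er(T)\ge r$ satisfies $\er\big(TV/(\eta\sqrt{N_0})\big)\ge r/4$.
\end{lemma}

\begin{proof}
We may assume that $\|V\|^2\le n^3/\eta$, since this fails with probability at most $\eta^{n^2}$.

Fix $0\le P\le I$ with $\tr P\ge r$. Let $v_a$ be the columns of $V$. Put $u_a=P^{1/2}v_a/(\eta\sqrt{N_0})$, $\Sigma_a=\sum_{i\le a}u_iu_i^*$ and $e_a=\tr\Sigma_a(I+\Sigma_a)^{-1}$. If $e_{a-1}<r/2$, the matrix $Q=P^{1/2}(I+\Sigma_{a-1})^{-1}P^{1/2}\le I$ has trace at least $r/2$. Given the earlier columns, the probability that $v_a^*Qv_a\le\eta r$ is then at most
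\[
e^r\det(I+Q/\eta)^{-1}\le(e^2\eta)^{r/2}.
\]
Otherwise the $a$-th column multiplies $\det(I+\Sigma_{a-1})$ by at least $1+r/(\eta N_0)$. So, outside an event of probability $2^{N_0}(e^2\eta)^{N_0r/4}$, the inequality $e_{N_0}<r/2$ implies
\[
\frac{N_0}2\log\Big(1+\frac r{\eta N_0}\Big)\le\log\det(I+\Sigma_{N_0})\le Cr\log\frac n\eta .
\]
The second inequality uses $\log(1+u)\le\frac u{1+u}(1+\log(1+u))$. The display is impossible, because $\eta\le\log^{-2}n$ and $r\log n=o(N_0)$. Hence $e_{N_0}\ge r/2$.

Now take $P=T^*T(I+T^*T)^{-1}\le T^*T$. Its entries are bounded rational functions on $\LL$, of degree at most $2n$, with a positive common denominator. Compare their real and imaginary parts with a grid of mesh $(\eta/n)^{10}$. By (W), this divides $\{T:\er(T)\ge r\}$ into at most $(n/\eta)^{Cn}$ classes. Within a class, $e_{N_0}$ varies by at most $1$. Since $n\log n=o(N_0r)$, a union bound over one representative of each class finishes the proof.
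\end{proof}

The last step of the next proof is a quantitative form of Flanders' lemma \cite{Fl} on spaces of matrices of bounded rank.

\begin{lemma}\label{lem-fl}
Let $A$ be a pencil on $F$, let $V$ be a Gaussian matrix with $2N_0$ columns in $F$, and let $0<\eta\le\log^{-2}n$. Outside an event of probability $\eta^{2D}$ there is a subspace $F'$, of codimension at most $4r_0$, such that
\[
|A(x)_{F'}|\le\frac{12}{\eta^2N_0}|V^*A(x)V|\qquad\text{for all }x .
\]
\end{lemma}

\begin{proof}
Let $\LL=A(\C^m)$ and $V=(V_1,V_2)$. Apply Lemma \ref{lem-sketch} to $\LL$ and $V_2$. Then apply it to $V_1$ and the matrices $(TV_2)^*/(\eta\sqrt{N_0})$, $T\in\LL$. Put $Q(T)=32|V^*TV|^2/(\eta^4N_0^2)$. As $D=o(N_0r_0)$, outside an event of probability $\eta^{2D}$ we find that $\er(T)=r_0$ implies $Q(T)\ge2r_0$. Since $\er(aT)\le a^2\er(T)$ for $a\ge1$,
\begin{equation}\label{eq-fl}
\er(T)\ge r_0\quad\text{implies}\quad Q(T)\ge2\er(T).
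\end{equation}
For $\ep>0$ let $T$ maximize $\log\det(I+T^*T)-Q(T)-\ep|T|^2$ on $\LL$. The radial derivative vanishes, so $\er(T)\ge Q(T)$. By \eqref{eq-fl}, $\er(T)<r_0$. The Laplacian along the complex line $T+zS$ is nonpositive at $z=0$, so
\[
\tr\big[(I+T^*T)^{-1}S^*(I+TT^*)^{-1}S\big]\le Q(S)+\ep|S|^2,\qquad S\in\LL .
\]
Let $F'$ be the intersection of the spectral subspaces $\{T^*T\le1\}$ and $\{TT^*\le1\}$. Its codimension is at most $4r_0$, and the left side is at least $|S_{F'}|^2/4$. Let $\ep\to0$ along a sequence for which $F'$ converges.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop-approx}]
Adding an integer to $\beta$ convolves $\mu_{A,\beta}$ with a probability measure. So we may assume that $\beta=2N_0+\beta_0$, with $2n^{0.4}\le\beta_0<2n^{0.4}+1$.

Let $V$ consist of the first $\dim F$ rows of a $2D\times2N_0$ Gaussian matrix $\tilde V$. The matrices $W=\tilde V^*\tilde V$ and $O=VW^{-1/2}$ are independent, and $W$ has law $\W_{2D}$. Since $VV^*=OWO^*$,
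\[
\mu_{A,2N_0}=E\,[\mu_{B,D}*\mu_{B,D}],\qquad B=O^*AO .
\]
Let $\sigma$ be the largest number in $[0,n]$ for which some $F'$, of codimension $r\le4r_0$, satisfies $\sigma^2|A(x)_{F'}|^2\le D|B(x)|^2/2$ for all $x$. We have $|B(x)|\ge|V^*A(x)V|/\|W\|$ and $P(\|W\|>D/\eta)\le e^{-cD/\eta}$. So Lemma \ref{lem-fl} gives
\begin{equation}\label{eq-sig}
P(\sigma^2<c\eta^6n^{0.912})\le\eta^D,\qquad 0<\eta\le\log^{-2}n .
\end{equation}

Fix $O$ with $\sigma>0$. Put $\pi=\mu_{B,D}$ and $\mu'=\mu_{A_{F'},\beta_0-r}$. By Lemma \ref{lem-bart}(ii), it suffices to estimate $\pi*\pi*\mu'$. The pencil $A_{F'}$ vanishes on the kernel of $B$. We pass to the quotient by this kernel, and choose coordinates with $D|B(x)|^2=2|x|^2$. Then $|A(x)_{F'}|\le|x|/\sigma$. A contour shift of length $a=\min(1,\sigma)/n^2$ shows that the density of $\pi*\mu'$ is at most $C^ne^{-a|y|}$ in modulus. Hence
\[
\|\pi*\mu'\|_1\le(n+n/\sigma)^{Cn}.
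\]
By \eqref{eq-sig} and a dyadic sum over $\eta$, the event $\sigma^2<n^{0.91}$ contributes at most $e^{-D}$ in total variation. On its complement, take $\nu$ from Lemma \ref{lem-gauss} and write
\[
\pi*\pi*\mu'=(\pi-\nu*\gamma)*(\pi*\mu')+\nu*\pi*(\gamma*\mu').
\]
By Lemma \ref{lem-core}, the negative part has mass at most $e^{-cD}n^{Cn}+2e^{-2M}$.
\end{proof}

\section{Noncentral systems}\label{sec-4}

In Sections \ref{sec-4}--\ref{sec-7} we put $\rho=n^{0.01}$, assume that $n/\rho\le\beta<n/\rho+1$, and set
\[
\tau=\frac n{10\rho},\qquad k=\lceil\rho^3\log n\rceil,\qquad K=\tau k,\qquad M_0=K\log n .
\]
Thus $K$ is of order $n\rho^2\log n$, while $M=n\rho^{4.2}$. We fix $\ep>0$ and let $\varphi$ be the density of $N(0,\ep^2I)$ on $\R^n$. No constant will depend on $\ep$.

A \emph{system} $s$ consists of a pencil $S$ on a space $F$ with $n$ variables, an integer $0\le h\le\rho^3$, a real linear map $b$ from $\R^n$ to the matrices $\C^h\to F$, and a weight
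\[
\omega(t,U)=1+\vartheta\cos(\phi(t)+\tr YU).
\]
Here $t$ is a matrix $\C^h\to F$, $\phi$ is a real polynomial and $Y$ is Hermitian. The \emph{amplitude} $\vartheta$ lies in $[0,1/2]$. The weight is needed only for Lemma \ref{lem-split}. Define $\Pi_s(t,U)\in\R^n$ by
\[
x\cdot\Pi_s=2\re\tr b(x)^*t+\tr S(x)(tt^*+U-\beta I).
\]
With $t$ Gaussian, put
\[
z(s,y)=E\,\W_{\beta-h}\big[\omega(t,U)\varphi(\Pi_s(t,U)-y)\big],\qquad z(s)=z(s,0).
\]
Our goal is to show that $z(s,y)>0$ when $h=0$ and $\vartheta=0$.

We attach to $s$ a quadratic form and a volume,
\[
H_s(x)=\ep^2|x|^2+|b(x)|^2+|S(x)|^2,\qquad J(s)=(\det H_s)^{1/2}.
\]
The norm dual to $H_s^{1/2}$ is written $|y|_s$.

A \emph{move} is an invertible matrix $\g=\left(\begin{smallmatrix}I&0\\ f&g\end{smallmatrix}\right)$ on $\C^h\oplus F$. We write $s\g$ for a system in which $(b,S)$ is replaced by
\[
g^*(b,S)\g=\big(g^*(b+Sf),\,g^*Sg\big).
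\]
The substitution $t=f+gt'$, $U=gU'g^*$ turns a weight into a weight of the same amplitude. It turns $\Pi_s$ into $\Pi_{s\g}+y_\g$, where
\[
x\cdot y_\g=2\re\tr b(x)^*f+\tr S(x)(ff^*+\beta gg^*-\beta I).
\]
Let $\gamma_1\le\gamma_2\le\cdots$ denote singular values. The \emph{length} of a move is
\[
\ell(\g)=\tau\sum_{i\le k}\log^+\frac1{\gamma_i(\g)}+K\log^+\|\g\| .
\]
The sum equals $\log\max_{0\le i\le k}\|\wedge^i\g^{-1}\|$, so $\ell(\g\g')\le\ell(\g)+\ell(\g')$. In particular,
\begin{equation}\label{eq-len}
\ell(\g)\le\tau\sum_{i\le k}\log^+\frac1{\gamma_i(g)}+K\log^+\|g\|+2K\log(1+|f|).
\end{equation}
For $1\le\lambda\le2$ define
\[
\Omega_\lambda(s)=\sup_\g\frac{e^{-\lambda\ell(\g)}}{J(s\g)},\qquad \Delta_\lambda(s)=\log\big(J(s)\Omega_\lambda(s)\big)\ge0 .
\]
These numbers are finite, since $J\ge\ep^n$. They decrease with $\lambda$ and do not depend on the weight. We call $\Delta_\lambda$ the \emph{gap}.

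Up to factors $n^{Cn}$, $1/J(s)$ is the value that a Gaussian approximation predicts for $z(s)$. The true value can be far larger. For example, if $h=0$ and $S(x)=e_1x^*+xe_1^*$, then the density has a peak where $U_{11}$ is near $0$. The gap controls such peaks.

\begin{lemma}\label{lem-center}
For every system $s$ and every $y$ there are a move $\g$ and a number $\kappa\ge0$ such that $z(s,y)=e^{-\kappa}z(s\g)$, where $s\g$ has the same amplitude as $s$. Moreover
\[
\|\g\|\le C(1+\kappa),\qquad \ell(\g)\le\kappa/20+CK\log(n+\kappa),\qquad |y|_s\le(n+\kappa)^C .
\]
If $|y|_s\le c$, then $\kappa\le1$.
\end{lemma}

\begin{proof}
On the set where $I+S(x)>0$, consider the convex function
\[
L(x)=\tfrac12\ep^2|x|^2+\tr b^*(I+S)^{-1}b+\beta\tr\big(S-\log(I+S)\big),
\]
with $b=b(x)$ and $S=S(x)$. Let $x$ minimize $x\cdot y+L(x)$, with minimum $-\kappa$. Put $g=(I+S)^{-1/2}$ and $f=-g^2b$. The equation for the minimum is $y+\ep^2x=y_\g$.

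Insert the identity $\varphi(u)=\varphi(u-\ep^2x)e^{-x\cdot u+\ep^2|x|^2/2}$ into the definition of $z(s,y)$. Complete the square in $t$ and use Lemma \ref{lem-bart}(i). This gives $z(s,y)=e^{-\kappa}z(s\g)$. Substituting $y=y_\g-\ep^2x$ in the minimum gives
\[
\kappa=\beta\tr(g^2-I-\log g^2)+|f|^2+\tfrac12\ep^2|x|^2 .
\]
The three bounds follow from this formula, \eqref{eq-len} and $\tau\le\beta/10$. Finally, $L\ge c$ on the ellipsoid $H_s=1/4$. By convexity, $L\ge2cH_s^{1/2}$ outside it. This gives the last assertion.
\end{proof}

\section{Density estimates for an integer index}\label{sec-5}

Let $N$ be the integer for which $\beta_1=\beta-N$ lies in $[n^{0.979},n^{0.979}+1)$. Then $N\sim n/\rho$. Let $V$ be a Gaussian matrix with $N$ columns in $F$, the first $h$ of which form $t$. We pad $b$ with zero columns and define
\[
x\cdot Z(V)=2\re\tr b(x)^*V+\tr S(x)(VV^*-NI),\qquad p_s(y)=E\varphi(Z(V)-y).
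\]

\begin{lemma}\label{lem-up}
We have $\sup p_s\le e^{CM_0}\Omega_2(s)$.
\end{lemma}

\begin{proof}
For $\xi\in\R^n$ let $\g$ be the move with $g=(I+iS(\xi))^{-1}$ and $f=-igb(\xi)$. Then
\[
|\widehat p_s(\xi)|=|\det g|^Ne^{-|f|^2-\ep^2|\xi|^2/2}.
\]
Put $\Psi(\xi)=(g,f,\ep\xi)$. Its derivative in the direction $x$ is
\[
\big(-igS(x)g,\ -ig(b(x)+S(x)f),\ \ep x\big).
\]
As $g$ is normal, this vector has squared length $H_{s\g}(x)$. So the $n$-dimensional Jacobian of $\Psi$ is $J(s\g)$. By the definition of $\Omega_2$, $1\le\Omega_2(s)e^{2\ell(\g)}J(s\g)$. Since $\|g\|\le1$, \eqref{eq-len} gives $e^{2\ell(\g)}\le|\det g|^{-2\tau}(1+|f|)^{4K}$. Hence
\[
\int|\widehat p_s|\le e^{CM_0}\Omega_2(s)\int e^{-|\Psi|^2/2}J(s\g)\,d\xi .
\]
By the Cauchy--Binet formula, $J(s\g)\le\sum_I|\det D\Psi_I|$. Here $\Psi_I$ runs over the at most $n^{Cn}$ choices of $n$ real coordinates of $\Psi$. Each coordinate is a polynomial of degree at most $2n+1$ divided by $\det(I+S(\xi)^2)$. By B\'ezout's theorem, a point has at most $(2n+1)^n$ nondegenerate preimages under $\Psi_I$. The area formula now bounds the last integral by $n^{Cn}$.
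\end{proof}

Let $|\cdot|_*$ be the norm dual to the square root of the form
\[
Q_s(x)=|S(x)|^2+\big(|b(x)|^2+\ep^2|x|^2/2\big)/N .
\]

\begin{lemma}\label{lem-low}
If $|y|_*\le N/\log n$, then $p_s(y)\ge e^{-n\rho^4/2}/J(s)$.
\end{lemma}

\begin{proof}
Enlarge $F$ by a copy of $\C^n$ on which $S=0$, and let the $(h+1)$-st column of $b(x)$ be $\ep x/\sqrt2$ in this copy. Then $p_s$ is the density of $Z(V)$, and $Q_s=|S|^2+|b|^2/N$. The product $J(s)p_s$ is invariant under linear changes of coordinates. So we may assume that $Q_s(x)=|x|^2$. Then $J(s)\ge1$, and it suffices to show that $p_s(y)\ge e^{-n\rho^4/2}$.

\emph{Step 1. Removing a few directions.} Put $\tau'=n\rho^{-7/2}$. For a subspace $F'$ consider the form $Q'(x)=n^{-10}|x|^2+|S(x)_{F'}|^2$. Choose $F'$ to minimize $\log\det Q'+\tau'r$, where $r$ is its codimension. Then $r\le C\rho^{7/2}\log n$.

Let $x_i$ be a basis that is orthonormal for $Q'$ and orthogonal for $|\cdot|$. Removing a unit vector $v$ from $F'$ lowers $\log\det Q'$ by at least $\sum_i|S(x_i)_{F'}v|^2$. So this sum is at most $\tau'$. Let $\LL$ be the real span of those $S(x_i)_{F'}$ whose squared norm is at least $1/2$. Then $\LL$ has an orthonormal basis $A_i$ with $\sum A_i^2\le2\tau'I$. Every $S(x)_{F'}$ is within $n^{-5}|x|$ of $\LL$.

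\emph{Step 2. A small ball estimate on $F'$.} Let $X$ be a Gaussian matrix with $N'=N-h-1-r$ columns in $F'$. Let $R(X)$ be the orthogonal projection of $XX^*-N'I$ on $\LL$. Put $\delta=\rho^{-6/5}$. With probability at least $1/2$,
\begin{gather*}
\|X\|\le C\sqrt n,\qquad |R(X)|\le C\sqrt{nN},\qquad \|R(X)\|\le\delta N,\\
\big||AX|^2-N'|A|^2\big|\le\delta N|A|^2\quad\text{for all }A\in\LL .
\end{gather*}
The first bound is standard and the second follows from the variance.

For the third, a column $v$ contributes $\sum_i(v^*A_iv-\tr A_i)A_i$ to $R(X)$. This matrix has second moment $\sum A_i^2$. With probability $1-n^{-20}$ its norm is at most $C\sqrt n\log n$. For the fourth, $v$ contributes the Gram matrix $(\re\langle A_iv,A_jv\rangle)$, whose mean is the identity. By the second part of (T), applied to the matrix with columns $A_iv$, its norm is at most $C\tau'\log n$ with probability $1-n^{-20}$. After truncation to these events, the first part of (T) bounds both deviations by $\sqrt{N\tau'}\log^2n=o(\delta N)$.

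Fix an $n^{-5}$-net, of size $n^{Cn}$, of the ball of radius $n$ in $\LL$. For $X$ as above, let $T$ be a point of the net nearest to $-R(X)/(2N')$. Put $X'=(I+T)X$. Then $|TX|\le C\sqrt n$ and $\|TX\|\le C\delta\sqrt n$. For $A\in\LL$,
\[
\tr AR(X')=\tr AR(X)+2\re\tr(AX)^*TX+\tr A(TX)(TX)^* .
\]
The first two terms cancel up to $O(\delta n|A|)$, and the third is $O(\delta n|A|)$. Thus $X'$ belongs to the set $\mathcal A$ defined by
\[
\|X'\|\le C\sqrt n,\qquad |R(X')|\le C\delta n,\qquad |AX'|^2\ge\tfrac12N|A|^2\quad(A\in\LL).
\]
For fixed $T$, the map $X\mapsto X'$ loses at most a factor $e^{Cn}$ of Gaussian measure at these points, because
\[
|X'|^2-|X|^2-2N'\log\det(I+T)=2\tr TR(X)+|TX|^2+O(N|T|^2)\le Cn .
\]
Hence $\mathcal A$ has Gaussian measure at least $n^{-Cn}$.

\emph{Step 3. A small ball estimate on $F$.} Let $V^0$ have columns $h+2,\ldots,h+1+r$ equal to $\sqrt N$ times an orthonormal basis of $F'^\perp$, and all other columns zero. Let $\mathcal B$ be the event that the block of $V$ in $F'$ and the last $N'$ columns lies in $\mathcal A$, and that all other entries are within $n^{-10}$ of those of $V^0$. Then
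\[
P(\mathcal B)\ge e^{-Cn(h+r+1)\log n}\ge e^{-n\rho^4/4}.
\]
Put $D(x)=b(x)+S(x)V$. On $\mathcal B$, treating the three groups of columns separately, we get
\[
|Z(V)|\le N/\log n,\qquad |\tr b(x)^*V|\le|x|,\qquad |D(x)|^2\ge N|x|^2/4 .
\]

\emph{Step 4. Reaching $y$.} Let $V\in\mathcal B$, and let $\mathcal G$ be the matrix of the form $|D(x)|^2$. Then
\[
Z(V+D(x))=Z(V)+2\mathcal Gx+q(x),\qquad |q(x)|\le|D(x)|^2 .
\]
The map $x\mapsto\frac12\mathcal G^{-1}(y-Z(V)-q(x))$ preserves the ellipsoid $|D(x)|\le\sqrt N/10$. By Brouwer's theorem, this ellipsoid contains a solution of $Z(V+D(x))=y$. The solution has $|x|\le1/5$.

Let $B$ be a small ball centered at $y$. The left side of the equation is $n^C$-Lipschitz on $|x|\le1$. So the set of $x$ such that
\begin{equation}\label{eq-land}
|x|\le1/2,\qquad |D(x)|\le\sqrt N,\qquad Z(V+D(x))\in B
\end{equation}
has volume at least $n^{-Cn}\operatorname{vol}B$. For these $x$,
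\[
|V+D(x)|^2-|V|^2-2N\log\det(I+S(x))=2x\cdot Z(V)+O(N)\le CN .
\]
For fixed $x$, a change of variables therefore shows that $\mathcal B$ and \eqref{eq-land} hold together with probability at most $e^{CN}P(Z\in B)$. Integrate over $x$ and shrink $B$. We obtain $p_s(y)\ge n^{-Cn}P(\mathcal B)$.
\end{proof}

\begin{proposition}\label{prop-leaf}
For every system $s$ and $1\le\lambda\le2$ we have $|z(s)|\le e^{CM_0}\Omega_\lambda(s)$. If $\Delta_\lambda(s)\le M/2$, then $z(s)>e^{-n\rho^4}/J(s)$.
\end{proposition}

\begin{proof}
Write $\W_{\beta-h}=\W_{N-h}*\W_{\beta_1}$. Let $\mu$ be the image of $\W_{\beta_1}$ under $U\mapsto(u,\tr YU)\in\R^{n+1}$, where $x\cdot u=\tr S(x)(U-\beta_1I)$. By Proposition \ref{prop-approx}, $\mu$ is a signed measure whose negative part has mass at most $e^{-M}$. Its total mass is $1$. Since $1/2\le\omega\le3/2$, the number $z(s)$ is the integral with respect to $\mu$ of a function that lies between $\frac12p_s(-u)$ and $\frac32p_s(-u)$. So the first assertion follows from Lemma \ref{lem-up}.

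Put $R^2=n\beta_1$, and let $\xi$ be centered Gaussian with covariance $R^{-2}Q_s^{-1}$. Then
\begin{align*}
\int e^{-|u|_*^2/2R^2}d\mu&=E\exp\big(-\beta_1\tr[\log(I+iS(\xi))-iS(\xi)]\big)\\
&\ge1-\tfrac12\beta_1E|S(\xi)|^2\ge\tfrac12 .
\end{align*}
Hence $\mu^+(|u|_*\le2R)\ge1/3$. Also $2R\le3n^{0.9895}\le N/\log n$. Lemmas \ref{lem-up} and \ref{lem-low} now give
\[
J(s)z(s)\ge\tfrac16e^{-n\rho^4/2}-e^{-M+CM_0+\Delta_\lambda(s)},
\]
which proves the second assertion.
\end{proof}

\section{Systems with a large gap}\label{sec-6}

We first show that a large gap forces many of the matrices $S(x)$ to be concentrated in a few rows and columns. This is analogous to the way small capacity produces a shrunk subspace in operator scaling \cite{Gu}.

\begin{lemma}\label{lem-dir}
Let $\Delta=\Delta_\lambda(s)>M/2$, and let $\g$ be a move with
\begin{equation}\label{eq-near}
\log\frac{J(s)}{J(s\g)}\ge\lambda\ell(\g)+\frac\Delta2 .
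\end{equation}
Put $u=\max(1,\|\g\|)$ and $d=(\Delta+K\log u)/(16n)$. There are an orthogonal decomposition $F=G\oplus F'$, with $1\le r=\dim G\le40\rho$, and a unit vector $v\in G$ with the following property. For every $w\in G$ there is a subspace $L_w\subset\R^n$, of dimension at least $\tau/8$, on which $|x|_G=|P_{F'}S(x)P_G|$ is a norm and
\begin{equation}\label{eq-dir}
|S(x)_{F'}|\le2e^{-d}|x|_G,\quad |(b(x),S(x))|\le4u|x|_G,\quad |P_{F'}S(x)w|\ge\frac{|\langle w,v\rangle|}r|x|_G .
\end{equation}
\end{lemma}

\begin{proof}
Let $s_1$ have the data $(b_1,S)$, where $b_1=b+Sf$. Then $H_s\le(2u)^2H_{s_1}$. The form $H_{s\g}$ depends on $g$ only through $(gg^*)^{1/2}$. It decreases if the eigenvalues of this matrix are truncated at $1$. Let $e^{-a_1}\le e^{-a_2}\le\cdots$ be the truncated eigenvalues, and let $H'\le H_{s_1}$ be the resulting form. Since $g$ is a restriction of $\g$, $\gamma_i(g)\ge\gamma_i(\g)$. So \eqref{eq-near} gives
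\[
\frac12\log\frac{\det H_{s_1}}{\det H'}\ge\tau\sum_{i\le k}a_i+K\log u+\frac\Delta2-n\log(2u)\ge\tau\sum_{i\le k}a_i+4nd .
\]
Let $\nu(a)$ count the eigenvalues of $H'$ relative to $H_{s_1}$ that are below $e^{-2a}$. Let $r(a)=\#\{i:a_i>a/4\}$. The last inequality says that
\[
\int_0^\infty\Big(\nu(a)-\frac\tau4\min(k,r(a))\Big)da\ge4nd .
\]
Since $\nu\le n$, the integrand is positive at some $a\ge2d$. For this $a$, put $r=r(a)$. Then $r<k$ and $\tau r/4<\nu(a)\le n$, so $r\le40\rho$.

Let $G$ be spanned by the first $r$ eigenvectors of $(gg^*)^{1/2}$. On a subspace of dimension $\nu(a)$,
\[
\ep^2|x|^2+|P_{F'}b_1(x)|^2+|S(x)_{F'}|^2\le e^aH'(x)\le e^{-2d}H_{s_1}(x).
\]
In particular $r\ge1$. Impose also the $r^2+2hr$ real equations $S(x)_G=0$ and $P_Gb_1(x)=0$. We get a subspace $L$ of dimension at least $\tau r/8$, on which $H_{s_1}(x)\le3|x|_G^2$. The first two inequalities in \eqref{eq-dir} hold on $L$.

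Let $\varsigma(w)$ be the $\lceil\tau/8\rceil$-th largest singular value of the map $x\mapsto P_{F'}S(x)w$ on $(L,|\cdot|_G)$. It remains to find a unit vector $v$ with $|\langle w,v\rangle|\le r\varsigma(w)$ for all $w$. For $R>0$, choose $r$ vectors in the compact set $\{\varsigma\le1,\ |w|\le R\}$ so that the matrix $T$ with these columns has maximal $|\det T|$. By Cramer's rule, every vector of this set is of the form $T\alpha$ with all $|\alpha_i|\le1$. For each column $w$, the inequality $|P_{F'}S(x)w|\le|x|_G$ holds on a subspace of $L$ of codimension less than $\tau/8$. These $r$ subspaces have a common vector with $|x|_G=1$. Hence the least singular value of $T$ is at most $\sqrt r$. A corresponding unit left singular vector $v$ satisfies $|\langle T\alpha,v\rangle|\le r$. Let $R\to\infty$ along a sequence for which $v$ converges, and use the homogeneity of $\varsigma$.
\end{proof}

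Given a decomposition $F=G\oplus F'$ with $\dim G=r$, we identify $\C^h\oplus G$ with $\C^{h+r}$. We write $s^\circ$ for a system on $F'$, with $h+r$ in place of $h$, whose data are
\[
b^\circ=P_{F'}(b,\,S|_G),\qquad S^\circ=S_{F'} .
\]
In other words, we delete the rows in $G$ from the matrix $(b,S)$. A move $\g$ of $s^\circ$ is also a move of $s$, and $s^\circ\g=(s\g)^\circ$. Put
\[
j_*=\lceil101\rho\rceil,\qquad\eta=1/(2j_*).
\]

\begin{lemma}\label{lem-split}
Let $s$ have amplitude $\vartheta\le1/4$. Let $F=G\oplus F'$, with $1\le r=\dim G\le40\rho$ and $h+r\le\rho^3$. Let $v\in G$ be a unit vector, and let $\delta\ge\rho$. Then
\[
z(s)=\int z(s')\,\nu(ds')
\]
for a positive measure $\nu$ on a family of systems of two kinds.
\begin{itemize}
\item A \emph{contracted} system is $s'=s\g_0\g_1$. Its amplitude $\vartheta'$ satisfies $1+\vartheta'\le(1+\vartheta)(1+Ce^{-\delta})$.
\item A \emph{pinned} system is $s'=(s\g_0)^\circ\g_1$, with amplitude $\vartheta$. Here $\g_0$ has blocks $f=t_G:\C^h\to G$ and $g=W^{1/2}\oplus I$, where $W>0$ and $\langle Wv,v\rangle\ge e^{-3\delta}$.
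\end{itemize}
Put $\ell'=\ell(\g_0)+\ell(\g_1)$. Let $\iota=0$ for contracted systems and $\iota=1$ for pinned ones. For $1\le\lambda\le2-\eta$,
\begin{gather}
\Delta_{\lambda+\iota\eta}(s')\le\Delta_\lambda(s)+3\ell'+\iota n,\label{eq-a}\\
\int e^{\ell'+(1-\iota)\tau\delta}\,\Omega_{\lambda+\iota\eta}(s')\,\nu(ds')\le e^{CM_0}\Omega_\lambda(s),\label{eq-b}\\
\int\frac{\iota}{J(s')}\,\nu(ds')\ge\frac{e^{-CM_0}}{J(s)} .\label{eq-c}
\end{gather}
\end{lemma}

\begin{proof}
Fix a smooth function $0\le\chi\le1$ that equals $1$ on $[-1,1]$ and vanishes outside $[-2,2]$. Put $\alpha=e^{2\delta}-1$ and
\[
\psi(a)=e^{-\alpha a}(1+\psi_1(a)),\qquad \psi_1(a)=\chi(e^{3\delta}a)(e^{\alpha a}-1).
\]
Then $0\le\psi\le1$ on $[0,\infty)$, $\psi=1$ on $[0,e^{-3\delta}]$, and $\psi\le1/2$ on $[1,\infty)$. We insert $1=\psi+(1-\psi)$, evaluated at $a=\langle Uv,v\rangle$, into the definition of $z(s)$.

\emph{The term with $\psi$.} After a dilation, $\psi_1$ is supported in $[-2,2]$ and has $C^2$ norm $O(e^{-\delta})$. So it is a mixture of functions $\cos(\xi a+\xi')$, of total mass $O(e^{-\delta})$. By the product formula for cosines, $\omega(1+\psi_1)$ is an average of weights with the amplitude stated in the lemma.

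By Lemma \ref{lem-bart}(i), the factor $e^{-\alpha a}$ replaces $U$ by $gUg$, where $g=I-(1-e^{-\delta})vv^*$, and multiplies by $e^{-2\delta(\beta-h)}$. We also write $t=f+gt'$, where $f=(1-e^{-2\delta})^{1/2}v\zeta$, and $t'$ and the row $\zeta$ are independent and Gaussian. For fixed $\zeta$ this defines a move $\g_0$, with
\[
\ell(\g_0)\le\tau\delta+2K\log(1+|\zeta|).
\]
Lemma \ref{lem-center}, applied to $z(s\g_0,-y_{\g_0})$, supplies $\g_1$ and $\kappa$. So this part of $\nu$ is $e^{-2\delta(\beta-h)-\kappa}$ times a probability measure.

Subadditivity of $\ell$ gives $\Omega_\lambda(s')\le e^{2\ell'}\Omega_\lambda(s)$. Also $J(s')\le e^{\ell'}J(s)$, because $K\ge2n$. This proves \eqref{eq-a} for contracted systems. Their contribution to \eqref{eq-b} is as claimed, since $3\ell(\g_1)\le\kappa+CM_0$, $4\tau\le2(\beta-h)$ and $E(1+|\zeta|)^{6K}\le e^{CM_0}$.

\emph{The term with $1-\psi$.} Use Lemma \ref{lem-bart}(ii), and condition on $W=U_G$ and $t_G=P_Gt$. Put $q=r^2+2hr$, and define vectors in $\R^q$ by
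\[
\Xi_sx=(P_Gb(x),\,S(x)_G),\qquad w=(2t_G,\ t_Gt_G^*+W-\beta I).
\]
Expanding in blocks gives $\Pi_s=\Pi_{(s\g_0)^\circ}+\Xi_s^Tw$. Lemma \ref{lem-center}, applied to $z((s\g_0)^\circ,-\Xi_s^Tw)$, supplies $\g_1$ and $\kappa$. This part of $\nu$ is
\[
\big(1-\psi(\langle Wv,v\rangle)\big)e^{-\kappa}p(w)\,dw,
\]
where $p$ is the density of $w$. Put $\kappa_0=\beta\tr(W/\beta-I-\log(W/\beta))+|t_G|^2$. Since $\beta r=O(n)$, \eqref{eq-wish} and \eqref{eq-len} give
\begin{equation}\label{eq-p}
p(w)\le n^{Cn}e^{-\kappa_0/2},\qquad\ell(\g_0)\le\kappa_0/20+CK\log(n+\kappa_0).
\end{equation}
Also $p(w)\ge n^{-Cn}$ for $|w|\le1$.

Deleting rows may decrease $J$ by a large factor $\mathcal R(s)=J(s)/J(s^\circ)$. We show that $w$ is then confined to a correspondingly small set. We have
\[
H_{s^\circ}(x)+|\Xi_sx|^2\le H_s(x)\le2H_{s^\circ}(x)+|\Xi_sx|^2,
\]
and therefore
\begin{equation}\label{eq-R}
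2^{-n}\mathcal R(s)^2\le\det\big(I_q+\Xi_sH_{s^\circ}^{-1}\Xi_s^T\big)\le\mathcal R(s)^2 .
\end{equation}
So the ellipsoid $\mathcal E=\{w:|w|^2+|\Xi_s^Tw|_{s^\circ}^2\le1\}$ has volume $1/\mathcal R(s)$, up to a factor $n^{Cn}$. By Lemma \ref{lem-center}, $\kappa_0+\kappa\le a$ implies $w\in(n+a)^C\mathcal E$. Hence
\begin{equation}\label{eq-vol}
\int e^{-(\kappa_0+\kappa)/4}dw\le n^{Cn}/\mathcal R(s).
\end{equation}

Next let $\g=\g_0\g_1\g_2$, where $\g_2$ is any move of $s'$. Then $s'\g_2=(s\g)^\circ$. Put $u=\max(1,\|\g\|)$ and $u'=\max(1,\|\g^{-1}\|)$. Since $\g$ preserves $F'$,
\begin{equation}\label{eq-uu}
u'^{-4}H_{s^\circ}\le H_{(s\g)^\circ}\le u^4H_{s^\circ},\qquad |\Xi_{s\g}x|^2\le u^4H_s(x).
\end{equation}
Apply \eqref{eq-R} to $s\g$, and take the scalar $(uu')^4$ out of the $q\times q$ determinant. This gives
\[
\mathcal R(s\g)^2\le2^n(uu')^{4q}\,\frac{\det(H_{s^\circ}+H_s)}{\det H_{s^\circ}}\le4^n(uu')^{4q}\mathcal R(s)^2 .
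\]
Now $\log(uu')\le\ell(\g)/\tau$ and $2q/\tau\le\eta$. So $1/J(s'\g_2)\le2^n\mathcal R(s)e^{\eta\ell(\g)}/J(s\g)$. As $\ell(\g_2)\ge\ell(\g)-\ell'$, we conclude that
\begin{equation}\label{eq-Om}
\Omega_{\lambda+\eta}(s')\le2^n\mathcal R(s)e^{2\ell'}\Omega_\lambda(s).
\end{equation}
By \eqref{eq-uu}, $J(s')\le e^{\ell'}J(s^\circ)$, and \eqref{eq-a} follows. We also have $3\ell'\le(\kappa_0+\kappa)/4+CM_0$. With \eqref{eq-p}, \eqref{eq-vol} and \eqref{eq-Om}, this proves \eqref{eq-b}.

Finally, let $w\in n^{-1}\mathcal E$. Then $W=\beta I+O(1)$, so $1-\psi\ge1/2$, $\|\g_0\|\le n$ and $\|\g_0^{-1}\|\le2$. By \eqref{eq-uu} and the last assertion of Lemma \ref{lem-center}, $\kappa\le1$. Hence $J(s')\le n^{Cn}J(s^\circ)$. Integrating over $n^{-1}\mathcal E$ gives \eqref{eq-c}.
\end{proof}

Call a subspace $L\subset\R^n$ \emph{$\sigma$-soft} for $s$ if $|S(x)|<e^{-\sigma}|b(x)|$ for all nonzero $x\in L$. For such $x$ and large $\sigma$, the variable $x\cdot\Pi_s$ is nearly linear in $t$. Short moves nearly preserve soft subspaces, and pinning enlarges them.

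\begin{lemma}\label{lem-soft}
Let $L$ be $\sigma$-soft for $s$.
\begin{enumerate}
\item[(i)] Let $a=\ell(\g)/K$ and $\sigma\ge3a+1$. Then $s\g$ has a $(\sigma-3a-1)$-soft subspace of dimension at least $\dim L-2hk$.
\item[(ii)] Let $G,v,u,d$ be as in Lemma \ref{lem-dir}, and let $\g_0$ belong to a pinned system in Lemma \ref{lem-split}. Put $Q=\max(4u,\|\g_0\|,re^{3\delta/2})$, and suppose that $\log(8Q^4)\le\sigma\le d$. Then $(s\g_0)^\circ$ has a $(\sigma-3\log Q-3)$-soft subspace of dimension at least $\dim L-2hr+\tau/8$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) We have $\|\g\|\le e^a$, and at most $k$ singular values of $g$ are below $e^{-a}$. So $|g^*b|\ge e^{-a}|b|$ on a subspace of $L$ of codimension at most $2hk$. There $|g^*(b+Sf)|\ge e^{-a}|b|/2$, while $|g^*Sg|\le e^{2a}|S|$.

(ii) Let $L_0$ be the subspace of $L$ on which $P_Gb=0$. Put $w=Wv/\langle Wv,v\rangle^{1/2}$. This is $W^{1/2}$ applied to a unit vector, and $\langle w,v\rangle\ge e^{-3\delta/2}$. Let $x=x_0+x_1$, with $x_0\in L_0$ and $x_1\in L_w$. Write $B=|b(x_0)|$ and $A=|x_1|_G$.

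The data of $(s\g_0)^\circ$ are $b'=P_{F'}(b+St_G,\,SW^{1/2})$ and $S_{F'}$. By \eqref{eq-dir}, the two blocks of $b'(x)$ have norms at least
\[
\tfrac34B-Q^2A\qquad\text{and}\qquad A/Q-Qe^{-\sigma}B .
\]
Use the first if $B\ge4Q^2A$, and the second otherwise. We get $|b'(x)|\ge(A+B)/(10Q^3)$. In particular, the sum $L_0+L_w$ is direct. Since $|S(x)_{F'}|\le2e^{-\sigma}(A+B)$, this sum is the required subspace.
\end{proof}

\section{Proof of Theorem \ref{theo-2}}\label{sec-7}

Since we may add integers to $\beta$, it suffices to treat $n/\rho\le\beta<n/\rho+1$. Consider the system with $S(x)=\sum x_jA_j$, $h=0$ and $\omega=1$. We show that $z(s,y)>0$ for all $y$. This says that $\mu_{S,\beta}*\varphi$ is a probability density. The theorem then follows by letting $\ep\to0$.

Suppose that $z(s,y)\le0$ for some $y$. By Lemma \ref{lem-center} there is a system $s_0$ with $h=0$, $\vartheta=0$ and $z(s_0)\le0$. We construct a sequence $s_0,s_1,\ldots$ by repeated use of Lemma \ref{lem-split}. The \emph{level} of $s_i$ is the number of pinned steps leading to it. For $0\le j\le j_*$ put
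\[
\lambda_j=1+2j\eta\le2,\qquad m_j=\exp(-2n\rho^4+jM_0\log n)\le e^{-n\rho^4}.
\]
A system $s$ of level $j$ is \emph{bad} if $z(s)\le m_j/J(s)$. Thus $s_0$ is bad. For a bad system of level $j$ define
\[
\bar z(s)=\frac{2m_j}{J(s)}-z(s),\qquad \Lambda(s)=\log\frac{\Omega_{\lambda_j}(s)}{\bar z(s)},\qquad \Delta(s)=\Delta_{\lambda_j}(s).
\]
Proposition \ref{prop-leaf} and the inequality $\bar z(s)\ge m_j/J(s)$ show that
\begin{equation}\label{eq-bad}
\Delta(s)>M/2,\qquad -CM_0\le\Lambda(s)\le\Delta(s)+2n\rho^4 .
\end{equation}

\medskip\noindent\emph{Construction of the sequence.}
Let $s_i$ be bad, of level $j<j_*$, with amplitude at most $1/4$. Write $\Delta_i=\Delta(s_i)$. Choose a move satisfying \eqref{eq-near} with $\lambda=\lambda_j$, and take $G$ and $v$ from Lemma \ref{lem-dir}. Apply Lemma \ref{lem-split} with
\[
\delta_i=\frac{\Delta_i}{n\rho\log n}.
\]
This is allowed, because $h+r\le40\rho j_*\le\rho^3$. By \eqref{eq-bad}, $\delta_i\ge\rho^3$ and $M_0=o(\tau\delta_i)$.

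By \eqref{eq-c}, $2m_j/J(s_i)\le m_{j+1}\int\iota J(s')^{-1}\nu(ds')$. Hence
\[
\bar z(s_i)\le\int\Big(\frac{\iota\,m_{j+1}}{J(s')}-z(s')\Big)\nu(ds')\le\int_{s'\text{ bad}}\bar z(s')\,\nu(ds').
\]
Compare this with \eqref{eq-b}, using $\Omega_{\lambda_{j+1}}\le\Omega_{\lambda_j+\eta}$. We see that there is a bad system $s_{i+1}=s'$ with
\begin{equation}\label{eq-step}
\Lambda(s_{i+1})\le\Lambda(s_i)-\ell_i-(1-\iota_i)\tau\delta_i+CM_0 .
\end{equation}
Here $\ell_i$ and $\iota_i$ are the values of $\ell'$ and $\iota$ for $s'$.

There are at most $j_*$ pinned steps. Summing \eqref{eq-step} and using \eqref{eq-bad}, we get, for every $i$ and however far the sequence has been constructed,
\begin{equation}\label{eq-budget}
\sum_{l\ge i}\Big(\ell_l+\frac12(1-\iota_l)\tau\delta_l\Big)\le\Delta_i+2n\rho^4+Cj_*M_0\le2\Delta_i .
\end{equation}

For each $a$, at most $80\rho^2\log n$ contracted steps have $\delta_l\in[a,2a]$. To see this, apply \eqref{eq-budget} from the first of them. Since $\delta_l\ge\rho^3$, the sum of $e^{-\delta_l}$ over all contracted steps is $o(1)$. So the amplitude stays below $1/4$, and the construction can be continued as long as the level is less than $j_*$. By \eqref{eq-budget} with $i=0$, there are only finitely many contracted steps. Therefore the level reaches $j_*$.

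\medskip\noindent\emph{Counting dimensions.}
Let the pinned steps be taken from $s_{i_1},\ldots,s_{i_{j_*}}$. Let $s_j^\sharp=(s_{i_j}\g_0)^\circ$ be the intermediate system in the $j$-th of these steps. Put
\[
\Theta_j=\min_{l\le j}\Delta_{i_l},\qquad \sigma_j=\Big(1-\frac1{j_*}\Big)^j\frac{\Theta_j}{16n}\ge\frac{\Theta_j}{48n}.
\]
We claim that $s_j^\sharp$ has a $\sigma_j$-soft subspace of dimension at least $j\tau/10$. For $j=j_*$ this dimension exceeds $n$, which is the desired contradiction.

We prove the claim by induction. Suppose that it holds for some $1\le j<j_*$. Let $s=s_{i_{j+1}}$. Let $\g,u,d$ be the quantities of Lemma \ref{lem-dir} used at $s$, and let $\delta,\g_0$ be those of the pinned step from $s$.

By \eqref{eq-budget}, $s$ is obtained from $s_j^\sharp$ by a move of length at most $2\Theta_j$. By Lemma \ref{lem-soft}(i), $s$ has a $\sigma'$-soft subspace of dimension at least $j\tau/10-2hk$, where $\sigma'=(1-o(1/j_*))\sigma_j$. Put $\sigma=\min(\sigma',d)$. Since $d\ge\Delta(s)/(16n)$,
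\begin{equation}\label{eq-sigma}
\sigma\ge\big(1-o(1/j_*)\big)\Big(1-\frac1{j_*}\Big)^j\frac{\Theta_{j+1}}{16n}.
\end{equation}

We check that the number $Q$ of Lemma \ref{lem-soft}(ii) satisfies $\log Q=o(\sigma/j_*)$. Iterate \eqref{eq-a}, starting from the system $s_{i_l}$ at which the minimum $\Theta_j$ is attained. At least one pinned step occurs on the way to $s$. Each pinned step raises the parameter in \eqref{eq-a} by $\eta$, whereas $\lambda_{j}-\lambda_{j-1}=2\eta$. With \eqref{eq-budget}, this gives
\[
\Delta(s)\le\Delta_{\lambda_j-\eta}(s)\le8\Theta_j .
\]
In particular $\Delta(s)\le8\Theta_{j+1}$. Comparing the display with \eqref{eq-near}, we also get $\eta\ell(\g)\le8\Theta_j$. Using the definition of $d$ as well, we obtain
\[
\log u\le\frac{16}K\min(j_*\Theta_j,\ nd)=o(\sigma/j_*).
\]
Furthermore, $\log\|\g_0\|\le2\Theta_{j+1}/K$ by \eqref{eq-budget}, and $\delta\le8\Theta_{j+1}/(n\rho\log n)$. Both are $o(\sigma/j_*)$, and so is $\log r\le\delta$.

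So Lemma \ref{lem-soft}(ii) applies. By \eqref{eq-sigma}, it gives a $\sigma_{j+1}$-soft subspace for $s_{j+1}^\sharp$. The dimension of this subspace is at least
\[
j\tau/10-2hk-2hr+\tau/8\ge(j+1)\tau/10 .
\]
For the first pinned step, the same application of Lemma \ref{lem-soft}(ii) works with $L=\{0\}$ and $\sigma=d$, because then $\Delta(s)=\Theta_1$ and $\log u\le16nd/K$. This proves the claim and the theorem.\qed

\section{Proofs of Theorem \ref{theo-1} and Corollary \ref{cor-1}}\label{sec-8}

Let $A_1,\ldots,A_n$ be positive semidefinite, and let $\theta$ have the law given by Theorem \ref{theo-2}. The function $\det(I+\sum z_jA_j)^{-\beta}$ is holomorphic on the tube over the convex open set $\{x:I+\sum x_jA_j>0\}$. By the standard theory of analytic characteristic functions,
\begin{equation}\label{eq-lap}
Ee^{-x\cdot\theta}=\det\Big(I+\sum x_jA_j\Big)^{-\beta}
\end{equation}
on this set. The right side is at most $1$ on $\R^n_+$, so $\theta\in\R^n_+$ almost surely.

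Taking $A_j=\Gamma^{1/2}e_je_j^*\Gamma^{1/2}$ gives \eqref{eq-def}, and proves Theorem \ref{theo-1}.

By Vere-Jones' expansion \cite{VJ}, $\det(I-\alpha\Gamma)^{-\beta}=\sum_{\mathbf k}\per_\beta\Gamma[\mathbf k]\,\alpha^{\mathbf k}/\mathbf k!$ for small $\alpha$. Hence $\per_\beta\Gamma[\mathbf k]=E\prod_i\theta_i^{k_i}\ge0$. This is part (i) of the corollary.

For part (ii), fix $x\in(0,\infty)^n$ and put $g=(\sum x_jA_j)^{-1/2}$. Apply \eqref{eq-lap} to the matrices $gA_jg$. Up to the alternating sign and a positive factor, the derivatives of $\det(\sum x_jA_j)^{-\beta}$ at $x$ are the moments of a vector in $\R^n_+$.\qed

\begin{remark}
By Proposition \ref{prop-low} and Theorem \ref{theo-1}, the admissible half-line begins between $(1-o(1))\sqrt{n/2}$ and $n^{0.99}$. Our reason for expecting the lower order is the theorem of Barvinok \cite{Bv} and Pataki \cite{Pt}. It says that if $n$ linear equations have a positive semidefinite solution, then they have one of rank at most $\sqrt{2n}$. This is only a heuristic. The present proof loses powers of $n$ in Lemmas \ref{lem-core} and \ref{lem-low} and in the choice of $D$ and $K$, and tuning its parameters will not give the exponent $1/2$. It also leaves Royen's question open in small dimensions, beginning with $n=5$.
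\end{remark}

\end{document}
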